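\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Classical scattering at one energy]{Reconstruction of a Short-Range Field from Classical Scattering at One Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Newton equation in a short-range electromagnetic field on $\R^d$. For $d\ge3$ we prove that the outgoing directions of the particles of one sufficiently large energy determine the field, with H\"older stability. This settles a 1999 conjecture of Novikov in these dimensions, under its original regularity and decay hypotheses. We also show that for $d\ge2$ no nonzero short-range potential is transparent at any positive energy. The general conjecture in the plane remains open.
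\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the recovery of a force field from the way it deflects classical particles. The particles arrive from infinity, all with the same energy, and their outgoing directions are recorded.

The problem is well understood when arbitrarily large energies are available. Novikov \cite{N} showed that the deflection of a fast particle is, to leading order, the X-ray transform of the force, and Jollivet \cite{J2} extended this to electromagnetic fields. Lai, Li and Sun \cite{LLS} carried the principle over to the nonlinear Vlasov--Poisson system in a bounded domain. They inject a thin beam, let its speed tend to infinity, and read the doping profile off the limiting deflection.

At a single energy no limit can be taken, and the error in the X-ray approximation depends on the unknown field. Novikov conjectured that one sufficiently large energy nevertheless determines a short-range potential \cite[Conjecture B]{N}. Jollivet \cite{J3} posed the same question for electromagnetic fields. To our knowledge, it has been answered only for fields that vanish, are known, or are radial near infinity. We answer both questions for $d\ge3$.

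\subsection{Problem setup and main results}

Consider
\begin{equation}\label{eq:newton}
\ddot x=-\nabla V(x)+B(x)\dot x,\qquad x\in\R^d,
\end{equation}
where $V\in C^2$ is real and $B\in C^1$ is the antisymmetric matrix of a closed two-form. For $\alpha>1$ and $\beta>0$, let $\mathcal M(\alpha,\beta)$ be the set of such pairs $(V,B)$ with
\[
|\partial^\kappa V(x)|\le\beta\jb{x}^{-\alpha-|\kappa|}\quad(|\kappa|\le2),\qquad
|\partial^\kappa B(x)|\le\beta\jb{x}^{-1-\alpha-|\kappa|}\quad(|\kappa|\le1).
\]
Here $\jb x=(1+|x|^2)^{1/2}$. These are the hypotheses of \cite{N,J3}. The energy $E=\frac12|\dot x|^2+V(x)$ is conserved.

We use the following standard fact \cite{S,LT,J3}. For every $x_-\in\R^d$ and $v_-\neq0$, equation \eqref{eq:newton} has a unique solution such that $x(t)-x_--tv_-$ and its derivative tend to zero as $t\to-\infty$. The solution \emph{scatters} if it has the same kind of asymptotics as $t\to+\infty$, with data $(x_+,v_+)$ and $v_+\ne0$. The scattering map at energy $E$ is
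\[
S_E:(x_-,v_-)\mapsto(x_+,v_+),\qquad |v_-|^2=2E.
\]
For large $E$ every solution scatters (see Section~\ref{sec:char}). On the space of oriented lines
\[
\Lambda=\{(p,\theta)\in\R^d\times\Sph:\ p\cdot\theta=0\}
\]
we then define the \emph{deflection map} by $\Theta(p,\theta)=v_+/|v_+|$, where $(x_-,v_-)=(p,\sqrt{2E}\,\theta)$. It uses only the velocity component of $S_E$.

\begin{thm}\label{thm:main}
Let $d\ge3$ and $\alpha>1$, and set $\mu=(1-1/\alpha)^2/(d+3)$. There are constants $C_0,C\ge1$, depending only on $d$ and $\alpha$, with the following property. Let $(V_1,B_1),(V_2,B_2)\in\mathcal M(\alpha,\beta)$ have deflection maps $\Theta_1,\Theta_2$ at one energy $E\ge C_0(1+\beta^2)$. Then
\[
\|V_1-V_2\|_{W^{1,\infty}(\R^d)}+\|B_1-B_2\|_{L^\infty(\R^d)}
\le CE\,\|\Theta_1-\Theta_2\|_{L^\infty(\Lambda)}^{\mu}.
\]
In particular, $S_E$ determines $(V,B)$ in $\mathcal M(\alpha,\beta)$.
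\end{thm}

We do not settle the conjecture for $d=2$; see Remark~\ref{rmk:plane}. The next result does include the plane. It holds at every energy and needs only one incoming velocity.

\begin{thm}\label{thm:transparent}
Let $d\ge2$, $(V,0)\in\mathcal M(\alpha,\beta)$ and $v\ne0$. Let $F\subset v^\perp$ be compact and convex, possibly empty. Suppose that $(x_+,v_+)=(p,v)$ whenever $p\in v^\perp\setminus F$ and the solution with $(x_-,v_-)=(p,v)$ scatters. Then $V=0$ outside $F+\R v$. In particular, if $S_E$ is the identity on its domain for some $E>0$, then $V\equiv0$.
\end{thm}

By contrast, the Schr\"odinger equation in the plane has rapidly decaying potentials that are transparent at one energy \cite{GrN}.

Earlier fixed-energy results are of two kinds. Radial potentials can be found by Abel inversion \cite{F,KKS}. For compactly supported fields the question reduces to boundary rigidity, which gives uniqueness above an energy that depends on the support \cite{GeN,N,DPSU,J1}. For smooth compactly supported potentials in $d\ge3$, the theorem of Stefanov, Uhlmann and Vasy \cite{SUV} replaces the large energy by a virial condition; Nicoleau \cite{Ni} recently used this in semiclassical scattering. The closest result to Theorem~\ref{thm:main} is \cite[Theorem 1.1]{J3}, where $B=0$ and $V$ is radial outside a given ball.

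Two obstacles appear for general tails. First, conjugate points cannot be avoided by raising the energy, since asymptotically Euclidean metrics without conjugate points are flat, under suitable decay assumptions \cite{GMT}. The methods of \cite{GLT} are therefore unavailable. Second, there is no outermost layer from which to start the local method of \cite{UV}. Its version at infinity \cite{VZ} needs a smooth background and exponential decay of the unknown.

Our starting point is the mechanism of \cite{LLS,N}: a thin, fast beam measures the X-ray transform of the field. We keep the speed fixed, and show that the errors for two fields differ by a small multiple of the difference of the fields. We measure that difference in $H^{-1/2}$ on each dyadic shell. A beam of width $2^j$ is thin when it crosses a shell of radius $2^l\gg2^j$. We prove that this shell contributes with a factor $2^{(l-j)/2}$ in every dimension, which is small enough to sum for all $\alpha>1$.

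The flow is only $C^1$, so we use velocity averaging \cite{GLPS} in place of microlocal calculus. The multiplier in Lemma~\ref{lem:avg} is a modification of that of Jabin, Lin and Tadmor \cite{JLT}; see also \cite{AL}, and \cite{BJ,HK} for averaging with a force. The modification makes the averages stable under a small Lipschitz force. Reducing a nonlinear problem to an X-ray transform along the curves of one of the two media follows Stefanov and Uhlmann \cite{SU}. The use of planes that avoid a ball in Lemma~\ref{lem:euclid} is a classical device in tomography.

Section~\ref{sec:forward} contains the estimates for trajectories, velocity averages and thin beams. Section~\ref{sec:inverse} inverts the curved X-ray transform and proves the two theorems.

\section{The forward problem}\label{sec:forward}

\subsection{Notation}

We write $t_\pm=\max(\pm t,0)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Unless stated otherwise, $C$ depends only on $d$ and $\alpha$, and $\eps>0$ is small in terms of $d$ and $\alpha$.

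A \emph{field} is a $C^1$ map $a=(A,\Omega)$ on $\R^d$, where $A(x)$ is a vector and $\Omega(x)$ is an antisymmetric matrix. For $\theta\in\Sph$ put
\[
b(\theta)a=A-(A\cdot\theta)\theta+\Omega\theta\in\theta^\perp,\qquad
[a]=\sup_x\big(\jb x^{1+\alpha}|a(x)|+\jb x^{2+\alpha}|\nabla a(x)|\big).
\]
The trajectories of $a$ are the solutions of
\begin{equation}\label{eq:char}
\dot x=\theta,\qquad\dot\theta=b(\theta)a(x),
\end{equation}
and $X$ is the generator of this flow on $\R^d\times\Sph$.

If $E\ge2\beta$, the solutions of \eqref{eq:newton} of energy $E$ have speed $n=\sqrt{2(E-V)}$. Parametrized by arc length, they are exactly the trajectories of
\begin{equation}\label{eq:reduction}
A=-n^{-2}\nabla V=\nabla\log n,\qquad\Omega=n^{-1}B.
\end{equation}
This field satisfies $[a]\le C(\beta/E+\beta/\sqrt E)$. Until Section~\ref{sec:transparent}, $t$ denotes arc length.

For $\gamma=(p,\theta)\in\Lambda$, let $(x(t),\theta(t))$ be the trajectory that equals $\gamma$ at $t=0$. We give $\Lambda$ the measure $d\gamma=dp\,d\theta$. For another field $h$ define
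\[
Kh(\gamma,t)=\int_{-\infty}^tb(\theta(s))h(x(s))\,ds,\qquad Ih(\gamma)=Kh(\gamma,+\infty).
\]
When $a=0$ we write $I_0$ for $I$.

Fix a smooth partition of unity $1=\sum_{l\ge0}\varphi_l$ with $\varphi_l\ge0$. Here $\varphi_0$ is supported in $\{|x|\le2\}$, and $\varphi_l=\varphi(2^{-l}\cdot)$ for $l\ge1$, with $\varphi$ supported in $\{1/2\le|x|\le2\}$. Let $\Lambda_0=\{|p|<2\}$ and $\Lambda_j=\{2^j\le|p|<2^{j+1}\}$ for $j\ge1$. Set
\[
h_l=\varphi_lh,\qquad N_l=N_l(h)=\|2^lh_l(2^l\cdot)\|_{H^{-1/2}(\R^d)},\qquad
\|f\|_j^2=2^{-j(d-1)}\int_{\Lambda_j}|f|^2d\gamma .
\]
\emph{Rescaling by $2^l$} means dividing $x$, $p$ and $t$ by $2^l$. It replaces $a$ by $a^l=2^la(2^l\cdot)$. If $[a]\le\eps$, then
\begin{equation}\label{eq:rescaled}
|a^l|+|\nabla a^l|\le C\eps2^{-\alpha l}\quad\text{for }|x|\ge1/8,\text{ and everywhere if }l=0.
\end{equation}

\subsection{Properties of the trajectories}\label{sec:char}

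\begin{lem}\label{lem:char}
Let $[a]\le\eps$.
\begin{itemize}
\item[(a)] The map $(\gamma,t)\mapsto(x(t),\theta(t))$ is a $C^1$ diffeomorphism from $\Lambda\times\R$ onto $\R^d\times\Sph$. The function $|x(t)|^2$ is convex, and $|p|^2+\frac12t^2\le|x(t)|^2\le|p|^2+\frac32t^2$.
\item[(b)] $\big||x(t)\wedge\theta(t)|-|p|\big|\le1/8$.
\item[(c)] $dx\,d\theta=J\,d\gamma\,dt$, where $1/2\le J\le2$ and $|XJ|\le C|a|$.
\item[(d)] Let $(\tilde x,\tilde\theta)$ be a trajectory of a field with $[\tilde a]\le\eps$, such that $x-\tilde x\to0$ as $t\to-\infty$. Then $\theta-\tilde\theta$ tends to zero and is integrable at $-\infty$. For all $t$,
\[
|x-\tilde x|\le\tfrac12\jb x,\qquad|\theta-\tilde\theta|\le C\eps\jb p^{-\alpha}.
\]
\end{itemize}
\end{lem}

\begin{proof}
We have $X(x\cdot\theta)=1+x\cdot ba\in[1/2,3/2]$. Hence every trajectory crosses $\Lambda$ exactly once, transversally, and (a) follows. By (a),
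\begin{equation}\label{eq:moment}
\int_\R\jb{x(t)}\,|a(x(t))|\,dt\le C\eps .
\end{equation}
Since $X(x\wedge\theta)=x\wedge ba$, this gives (b). It also gives (c), because $J(\gamma,0)=1+p\cdot b(\theta)a(p)$ and $X\log J=\dv_\theta(ba)$ by Liouville's formula.

By \eqref{eq:moment}, each trajectory has asymptotes: $x(t)=x_\pm+t\theta_\pm+o(1)$ and $\theta(t)=\theta_\pm+o(1/|t|)$ as $t\to\pm\infty$. In (d) the two incoming asymptotes coincide, so $x\cdot\theta-\tilde x\cdot\tilde\theta\to0$ at $-\infty$. Let $\tilde t$ be the zero of $\tilde x\cdot\tilde\theta$. By \eqref{eq:moment}, $x\cdot\theta=t+O(\eps)$ and $\tilde x\cdot\tilde\theta=t-\tilde t+O(\eps)$. Thus $|\tilde t|\le C\eps$, and both accelerations are at most $C\eps\jb t^{-1-\alpha}$. Integrating from $-\infty$ gives the integrability of $\theta-\tilde\theta$ and the bound $|x-\tilde x|\le C\eps\jb t\le\frac12\jb x$. Both accelerations are then at most $C\eps\jb x^{-1-\alpha}$, and one integration gives the last bound.
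\end{proof}

\subsection{Velocity averages}

In this subsection we work on $\R^d_x\times\R^d_v$, with dual variables $(\xi,\eta)$. Let
\[
\cX_0=v\cdot\nabla_x,\qquad Z=\big(\sfb(v)\sa(x)\big)\cdot\nabla_v,\qquad\cX=\cX_0+Z.
\]
Here $\sa$ is a real vector with $\|\sa\|_{W^{1,\infty}}\le\eps\le1$, and $\sfb\in C_c^\infty$ is a real matrix. We use the mutually dual norms
\[
\|g\|_\pm=\|\jb\xi^{\pm1/2}\jb\eta^{\mp2}\hat g\|.
\]
If $g$ is supported in a fixed ball in $v$, pairing with a smooth cutoff gives $\|\int g\,dv\|_{H^{1/2}}\le C\|g\|_+$.

\begin{lem}\label{lem:avg}
The following hold with constants that depend only on $d$ and on bounds for the support and finitely many derivatives of $\sfb$.
\begin{itemize}
\item[(a)] If $g\in L^2$ has compact support and $\cX g\in L^2$, then $\|g\|_+\le C(\|g\|+\|\cX g\|)$.
\item[(b)] Let $\eps$ be small and $\|c\|_{L^\infty}\le\eps$. If $g\in H^1$ and $g_0\in L^2$ satisfy $(\cX+1+c)g=H=(\cX_0+1)g_0$, then
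\[
\|g\|\le C\|H\|_-,\qquad\|g-g_0\|_+\le C\eps^{1/4}\|H\|_- .
\]
\end{itemize}
\end{lem}

\begin{proof}
For $0<\lambda\le1$ set $\sigma=\lambda\jb\eta$ and $\omega=\xi/|\xi|$. We use the Fourier multiplier
\[
m=Q\,\Big(1+\frac{\omega\cdot\eta}{\jb\eta}\Big)\in[0,2],\qquad Q=\frac{|\xi|^2}{|\xi|^2+\sigma^2}.
\]

\step{Step 1. The free commutator.}
Direct computation gives
\[
|\xi|Q\ge|\xi|-\frac\sigma2,\qquad
|\nabla_\eta Q|\le\min\Big(\frac\lambda{|\xi|},\frac1{\jb\eta}\Big),\qquad
\xi\cdot\nabla_\eta\frac{\omega\cdot\eta}{\jb\eta}\ge\frac{|\xi|}{\jb\eta^3}.
\]
Hence $|\nabla_\eta m|\le C/\jb\eta$ and $\xi\cdot\nabla_\eta m\ge|\xi|\jb\eta^{-3}-3\lambda$. On the Fourier side $\cX_0$ is $-\xi\cdot\nabla_\eta$. If $r,\cX_0r\in L^2$, integration by parts in $\eta$ yields
\begin{equation}\label{eq:positive}
\int|\xi|\jb\eta^{-3}|\hat r|^2\,d\xi\,d\eta\le3\lambda\|r\|^2+2\re(\cX_0r,mr).
\end{equation}

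\step{Step 2. The force.}
We claim that
\begin{equation}\label{eq:force}
|\re(Zg,mg)|\le C\eps\lambda^{-1}\|g\|^2\qquad(g\in H^1).
\end{equation}
Since $Z+Z^*$ is multiplication by a function of size $C\eps$, it suffices to bound $[Z,m]$. By linearity we may take $\sa$ scalar. With $P=\sfb\cdot\nabla_v$, we have $[Z,m]=\sa[P,m]+[\sa,m]P$.

For fixed $\xi$, the kernel of $[P,m]$ is at most
\[
C|\hat\sfb(\eta-\eta')|\,|\eta'|\,|m(\xi,\eta)-m(\xi,\eta')|\le C|\hat\sfb(\eta-\eta')|\jb{\eta-\eta'}^2 .
\]
So $\sa[P,m]$ has norm at most $C\eps$.

For fixed $\eta$, the symbol $m$ is a combination, with bounded coefficients, of the symbols $q(\xi/\sigma)$, where $q(\xi)$ is $|\xi|^2/\jb\xi^2$ or $\xi_i|\xi|/\jb\xi^2$. These satisfy $|\partial^\kappa q|\le C_\kappa\min(|\xi|^2,1)|\xi|^{-|\kappa|}$. Split $q$ smoothly into pieces supported in $|\xi|\sim2^k$, $k\in\mathbb Z$. Their convolution kernels $G_k$ satisfy $\int|x||G_k|\,dx\le C2^{-|k|}$. Summing, we find that $[\sa,m(\cdot,\eta)]$ has norm at most $C\eps/\sigma$ on $L^2_x$. Thus $[\sa,m]\jb{D_v}$ has norm at most $C\eps/\lambda$. As $\jb{D_v}^{-1}P$ is bounded, \eqref{eq:force} follows.

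For smooth $g$, part (a) follows from \eqref{eq:positive} and \eqref{eq:force} with $\lambda=1$. The coefficients of $\cX$ are Lipschitz, so Friedrichs' mollification lemma gives the general case.

\step{Step 3. The free solution.}
For $t\ge0$ we have $\jb\eta m(\xi,\eta)\le2\jb{\eta+t\xi}$. Indeed, if $\omega\cdot\eta\ge0$, then $|\eta|\le|\eta+t\xi|$. Otherwise $\jb\eta+\omega\cdot\eta\le\jb{\eta-(\omega\cdot\eta)\omega}\le\jb{\eta+t\xi}$. Moreover,
\begin{equation}\label{eq:duhamel}
\hat g_0(\xi,\eta)=\int_0^\infty e^{-t}\hat H(\xi,\eta+t\xi)\,dt,\qquad
\int_0^\infty e^{-t}\jb{\eta+t\xi}^{-2}dt\le\frac C{\jb\xi}.
\end{equation}
The Cauchy--Schwarz inequality in $t$ therefore gives
\begin{equation}\label{eq:free}
\|g_0\|+\|\jb{D_v}mg_0\|\le C\|H\|_- .
\end{equation}

\step{Step 4. Proof of (b).}
The difference $r=g-g_0$ solves $(\cX_0+1)r=f$, where $f=-Zg-cg$. Note that $\|\jb{D_v}^{-1}Zg\|+\|cg\|\le C\eps\|g\|$. Since $m\ge0$, estimates \eqref{eq:force} and \eqref{eq:free} give
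\[
\re(\cX_0r,mr)\le-\re(Zg,mg)+\re(Zg,mg_0)-\re(cg,mr)\le C\eps\lambda^{-1}(\|g\|+\|H\|_-)^2 .
\]
We insert this in \eqref{eq:positive} with $\lambda=\sqrt\eps$, which controls the region $|\xi|\ge1$. For $|\xi|\le1$ we have $\jb{\eta+t\xi}\le(1+t)\jb\eta$. The first formula in \eqref{eq:duhamel}, applied to $r$ and $f$, then gives $\|1_{|\xi|\le1}\jb\eta^{-1}\hat r\|\le C\eps\|g\|$. Altogether,
\[
\|r\|_+\le C\eps^{1/4}(\|g\|+\|H\|_-).
\]
Finally, pairing the two equations with their solutions gives
\[
(1-C\eps)\|g\|^2\le\re(H,g)=\|g_0\|^2+\re(H,r)\le C\|H\|_-^2+\|H\|_-\|r\|_+ .
\]
The last two displays imply (b).
\end{proof}

To apply the lemma on $\R^d\times\Sph$, fix $\chi\in C_c^\infty((1/2,2))$ with $\int\chi(s)s^{d-1}ds=1$. Fix also $\chi_1\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$. Set
\[
g^\sharp(x,v)=\chi(|v|)\,g(x,v/|v|),\qquad\sfb(v)=\chi_1(|v|)\,|v|^2\,b(v/|v|).
\]
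With $\sa=a$, we have
\begin{equation}\label{eq:lift}
\cX g^\sharp=|v|(Xg)^\sharp,\qquad\int g^\sharp\,dv=\int g\,d\theta .
\end{equation}

\subsection{Thin beams}

By Lemma~\ref{lem:char}(a), $h_l$ vanishes on the trajectories from $\Lambda_j$ if $l<j$. Also, $Kh_l=0$ for $t\le-2^{l+2}$ and $Kh_l=Ih_l$ for $t\ge2^{l+2}$.

\begin{lem}\label{lem:beam}
If $[a]\le\eps$ and $l\ge j\ge0$, then
\[
\|Ih_l\|_j+\Big\|2^{-l}\int_{|t|\le2^{l+3}}|Kh_l|\,dt\Big\|_j\le C\,2^{(l-j)/2}N_l .
\]
\end{lem}

\begin{proof}
Rescale by $2^l$, and put $u=2^lh_l(2^l\cdot)$ and $\rho=2^{j-l}$. By the preceding observations and the Cauchy--Schwarz inequality, it suffices to show that
\begin{equation}\label{eq:beam}
\int_{|p|<2\rho}\int_{|t|<8}|Ku|^2\,dt\,d\gamma\le C\rho^{d-2}\|u\|_{H^{-1/2}}^2 .
\end{equation}

\step{Step 1. Duality.}
Let $q(\gamma,t)$ be a test function on the domain of integration. Take a fixed cutoff $\zeta(x)$, equal to $1$ on $\supp u$ and supported in $\{1/4\le|x|\le4\}$, or in $\{|x|\le4\}$ if $l=0$. Define
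\[
g=\zeta(x)\,J^{-1}\,b(\theta)^T\int_t^\infty q(\gamma,s)\,ds ,
\]
viewed as a function of $(x,\theta)$. Then $(Ku,q)=\int u\cdot(\int g\,d\theta)\,dx$. On $\supp\zeta$ we have $|t|<8$. So Lemma~\ref{lem:char} and \eqref{eq:rescaled} give $\|g\|+\|Xg\|\le C\|q\|$, and $|x\wedge\theta|\le3\rho$ on $\supp g$. Thus \eqref{eq:beam} follows from
\begin{equation}\label{eq:thin}
\Big\|\int g\,d\theta\Big\|_{H^{1/2}}^2\le C\rho^{d-2}\big(\|g\|^2+\|Xg\|^2\big).
\end{equation}
If $\rho$ is bounded below, this is Lemma~\ref{lem:avg}(a) for $g^\sharp$, with $a^l$ cut off away from $\supp\zeta$. We may therefore assume that $\rho$ is small, so that $l\ge1$.

\step{Step 2. Decomposition into tubes.}
Take a partition of unity $\{\zeta_\nu\}$ on $\Sph$, subordinate to caps of radius $\rho$, with bounded overlap and $|\nabla\zeta_\nu|\le C/\rho$. Put $g_\nu=\zeta_\nu(x/|x|)g$ and $f_\nu=\int g_\nu\,d\theta$. On $\supp g$ we have $|X(x/|x|)|=|x\wedge\theta|/|x|^2\le C\rho$. Hence
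\[
\sum_\nu\big(\|g_\nu\|^2+\|Xg_\nu\|^2\big)\le C\big(\|g\|^2+\|Xg\|^2\big).
\]
Bounded overlap and the double integral formula for the $H^{1/2}$ norm give $\|\sum f_\nu\|_{H^{1/2}}^2\le C\sum\|f_\nu\|_{H^{1/2}}^2$. It remains to prove \eqref{eq:thin} for each $g_\nu$.

\step{Step 3. One tube.}
Rotate so that the cap is centered at the last basis vector. Write $x=Dy$ and $v=Dw$, where $D=\operatorname{diag}(\rho,\dots,\rho,1)$. On $\supp g_\nu$, the vector $\theta$ is within $C\rho$ of $\pm x/|x|$. Hence $\tilde g(y,w)=g_\nu^\sharp(Dy,Dw)$ is supported in a fixed compact subset of $\{y_d\ge1/5\}$. In these variables,
\[
\cX=w\cdot\nabla_y+\big[\rho D^{-1}\sfb(Dw)\big]\big[\rho^{-1}a^l(Dy)\big]\cdot\nabla_w .
\]
The first bracket and its derivatives are bounded uniformly in $\rho$. Since $2^{-\alpha l}\le\rho$, the second bracket has $W^{1,\infty}$ norm at most $C\eps$ on $\{y_d\ge1/8\}$. After inserting fixed cutoffs, we can apply Lemma~\ref{lem:avg}(a). For $\tilde f=\int\tilde g\,dw$ it gives
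\[
\|\tilde f\|_{H^{1/2}}^2\le C\rho^{-2(d-1)}\big(\|g_\nu\|^2+\|Xg_\nu\|^2\big).
\]
Finally, $f_\nu=\rho^{d-1}\tilde f(D^{-1}\cdot)$ and $\|\tilde f(D^{-1}\cdot)\|_{H^{1/2}}^2\le\rho^{d-2}\|\tilde f\|_{H^{1/2}}^2$.
\end{proof}

\section{Reconstruction of the field}\label{sec:inverse}

\subsection{The linear estimate}

We first recover each shell from straight lines that do not pass much closer to the origin.

\begin{lem}\label{lem:euclid}
If $d\ge3$ and $[h]<\infty$, then $N_j^2\le C\sum_{i\ge(j-2)_+}2^{i-j}\|I_0h\|_i^2$.
\end{lem}

\begin{proof}
Write $u=2^jh(2^j\cdot)=(A,\Omega)$. Let $\Pi$ be a two-dimensional subspace with orthonormal basis $e_1,e_2$. Let $T_\Pi u$ consist of the projection of $A$ onto $\Pi^\perp$ and the number $e_2\cdot\Omega e_1$.

For $\theta\in\Pi$, the even and odd parts of $I_0u(p,\theta)$ in $\theta$ separate $A$ from $\Omega$. Hence the integral of $T_\Pi u$ along $p+\R\theta$ is at most $C(|I_0u(p,\theta)|+|I_0u(p,-\theta)|)$. On each plane $y+\Pi$ with $y\in\Pi^\perp$, the function $u$ is in $L^1\cap L^2$, because $\alpha>1$. The Fourier slice theorem in that plane gives
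\begin{equation}\label{eq:slice}
\|T_\Pi u\|_{H^{-1/2}(y+\Pi)}^2\le C\int_{\Sph\cap\Pi}\int_\R|I_0u(y+s\nu,\theta)|^2\,ds\,d\theta ,
\end{equation}
where $\nu\in\Pi$ is a unit vector orthogonal to $\theta$.

Let $j\ge1$. Write $\varphi$ as a finite sum of smooth functions $\zeta$, each supported in a ball $B(x_0,1/8)$ with $1/2\le|x_0|\le2$. Since $d\ge3$, the open set $\mathcal U$ of subspaces $\Pi$ with $\operatorname{dist}(x_0,\Pi)>3/8$ is nonempty. For $\Pi\in\mathcal U$,
\begin{equation}\label{eq:planes}
\|T_\Pi(\zeta u)\|_{H^{-1/2}(\R^d)}^2\le C\int_{1/4\le|y|\le3}\|T_\Pi u\|_{H^{-1/2}(y+\Pi)}^2\,dy .
\end{equation}
A vector that lies in every $\Pi\in\mathcal U$ is zero, and so is a two-form that vanishes on every $\Pi\in\mathcal U$. Thus the quadratic form $\int_{\mathcal U}|T_\Pi\cdot|^2d\Pi$ is positive definite. By Plancherel's theorem, the integral over $\mathcal U$ of the left side of \eqref{eq:planes} controls $\|\zeta u\|_{H^{-1/2}}^2$.

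On the right side, use \eqref{eq:slice} and integrate over all $\Pi$. Then $(\theta,\nu)$ is uniformly distributed over the orthonormal pairs, and $p=y+s\nu\in\theta^\perp$ has $dp=dy\,ds$. For given $(p,\theta)$, the unit vectors $\nu\in\theta^\perp$ with $\operatorname{dist}(p,\R\nu)\le3$ have measure at most $C\jb p^{2-d}$. Therefore
\[
N_j^2\le C\int_{|p|\ge1/4}\jb p^{2-d}|I_0u|^2\,d\gamma .
\]
Since $I_0u(p,\theta)=I_0h(2^jp,\theta)$, this is the claim. For $j=0$, take $\zeta=\varphi_0$, use all $\Pi$, and drop the lower bounds on $|y|$ and $|p|$.
\end{proof}

Next we compare straight and curved beams across finitely many shells. For $L\ge1$ put $h^{(j)}=\sum_{l=(j-2)_+}^{j+L}h_l$. Constants $C_L$ may depend on $L$, while $C$ does not.

\begin{lem}\label{lem:compare}
If $[a]\le\eps$, then
\[
\|I_0h^{(j)}\|_j\le C\sum_{i=(j-2)_+}^{j+1}\|Ih^{(j)}\|_i+C_L\,\eps^{1/8}\sum_{l=(j-2)_+}^{j+L}N_l .
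\]
\end{lem}

\begin{proof}
Rescale by $2^j$. The function $u=2^jh^{(j)}(2^j\cdot)$ vanishes for $|x|\ge M:=2^{L+1}$, and $\|u\|_{H^{-1/2}}\le C_L\sum N_l$.

\step{Step 1. Cutoffs.}
All cutoffs below are smooth and take values in $[0,1]$. Let $\zeta(x)$ equal $1$ for $|x|\le M$ and $0$ for $|x|\ge2M$, with $|\nabla\zeta|\le C/M$. Let $\kappa$ be a function of $|x\wedge\theta|$, equal to $1$ on $[1,2]$ and supported in $[1/2,3]$. Let $\sa$ be $a^j$ times a cutoff equal to $1$ on $\{1/4\le|x|\le2M\}$ and supported in $\{1/8\le|x|\le4M\}$. If $j=0$, the lower bounds in the definitions of $\kappa$ and $\sa$ are replaced by $0$.

By \eqref{eq:rescaled}, $\|\sa\|_{W^{1,\infty}}\le C\eps$. Also $|x||\sa|\le C\eps$, so $|x|^2$ is uniformly convex along the trajectories of $\sa$. In this proof $X$ denotes their generator.

\step{Step 2. Comparison of averages.}
Let $k(x,\theta)$ be the integral of $bu$ over the past of $(x,\theta)$ under the flow of $\sa$. Let $k_0$ be the same integral for the free flow. Put
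\[
\tau=x\cdot v/|v|^2,\qquad g=e^{-\tau}k^\sharp,\qquad g_0=e^{-\tau}k_0^\sharp .
\]
The functions $k,k_0$ are bounded and $C^1$. For $|x|>4M$ they are constant along straight rays, their gradients grow at most linearly, and $x\cdot\theta\ge|x|-4M$ on their supports. Hence $g,g_0\in H^1$.

We have $\cX_0\tau=1$ and $|Z\tau|\le C|x||\sa|\le C\eps$. By \eqref{eq:lift}, Lemma~\ref{lem:avg}(b) applies componentwise, with $c=Z\tau$ and $H=e^{-\tau}|v|(bu)^\sharp$. Put $H'=\chi_1(|v|)e^\tau\kappa^2bu$, with $\theta=v/|v|$. Both $H$ and $H'$ are products of $u(x)$ with smooth compactly supported functions of $(x,v)$. So $\|H\|_-+\|H'\|_-\le C_L\|u\|_{H^{-1/2}}$, and we obtain
\begin{gather}
\int\zeta|k|^2\,dx\,d\theta\le C_L\|u\|_{H^{-1/2}}^2,\label{eq:k}\\
\Big|\int\kappa^2(k-k_0)\cdot bu\,dx\,d\theta\Big|=|(g-g_0,H')|\le C_L\eps^{1/4}\|u\|_{H^{-1/2}}^2.\label{eq:kk}
\end{gather}

\step{Step 3. Energy identities.}
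Since $\kappa$ is invariant under the free flow,
\[
2\int\kappa^2k_0\cdot bu\,dx\,d\theta=\int_\Lambda\kappa^2|I_0u|^2\,d\gamma\ge\|I_0h^{(j)}\|_j^2 .
\]
On the other hand,
\[
2\int\kappa^2k\cdot bu=\int\zeta\kappa^2X|k|^2
=-\int\kappa^2(\theta\cdot\nabla\zeta)|k|^2-\int\zeta\,\dv_\theta(\kappa^2b\sa)\,|k|^2 .
\]
By \eqref{eq:k}, the last integral is at most $C_L\eps\|u\|_{H^{-1/2}}^2$ in absolute value.

Consider a point of $\supp\kappa$ with $M\le|x|\le2M$, and the trajectory of $a^j$ through it. By Lemma~\ref{lem:char}(b), it has $|p|\le25/8$, and $|p|\ge3/8$ if $j\ge1$. In the original scale it therefore comes from some $\Lambda_i$ with $(j-2)_+\le i\le j+1$. Inside $\{|x|\le2M\}$ it is also a trajectory of $\sa$, and neither flow returns to this ball after leaving it. By convexity of $|x|^2$, the value of $k$ at the point is either $0$ or $Ih^{(j)}$ of this trajectory. Also $\int|\nabla\zeta|\,dt\le C$ along it. Lemma~\ref{lem:char}(c) gives
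\[
\int\kappa^2|\nabla\zeta|\,|k|^2\,dx\,d\theta\le C\sum_{i=(j-2)_+}^{j+1}\|Ih^{(j)}\|_i^2 .
\]
Combining these bounds with \eqref{eq:kk} proves the lemma.
\end{proof}

\begin{prop}\label{prop:linear}
Let $d\ge3$, $[a]\le\eps$ and $[h]<\infty$. For an integer $j_0\ge0$ put $w_j=\min(4^j,2^{j+j_0})$. Then, with $\eps$ and $C$ independent of $j_0$,
\[
\cN:=\sup_jw_jN_j\le C\sup_jw_j\|Ih\|_j .
\]
\end{prop}

\begin{proof}
The number $\cN$ is finite, because $N_j\le C[h]2^{-\alpha j}$. Since $2\le w_{j+1}/w_j\le4$, Lemma~\ref{lem:euclid} gives $\cN\le C\sup_jw_j\|I_0h\|_j$.

Let $(j-2)_+\le i\le j+1$. The shells with $l<j-2$ do not meet the trajectories from $\Lambda_i$. So Lemma~\ref{lem:beam}, applied to $a$ and to the zero field, gives
\[
\|I(h-h^{(j)})\|_i+\|I_0(h-h^{(j)})\|_i\le C\sum_{l>j+L}2^{(l-j)/2}N_l\le C2^{-L/2}\,\cN/w_j .
\]
With Lemma~\ref{lem:compare}, this yields
\[
\cN\le C\sup_jw_j\|Ih\|_j+\big(C2^{-L/2}+C_L\eps^{1/8}\big)\cN .
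\]
Choose first $L$ and then $\eps$ so that the bracket is at most $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (uniqueness and stability)}

We prove a statement for general fields first.

\begin{thm}\label{thm:general}
Let $d\ge3$ and $[a_1],[a_2]\le\eps$. Suppose that for every trajectory $(x_1,\theta_1)$ of $a_1$ there is a trajectory $(x_2,\theta_2)$ of $a_2$ with
\[
\lim_{t\to-\infty}(x_1-x_2)=0,\qquad|\theta_1(+\infty)-\theta_2(+\infty)|\le\delta .
\]
Then $\jb x|a_1(x)-a_2(x)|\le C\delta^{2\mu}$ for all $x$.
\end{thm}

\begin{proof}
We may assume that $\delta\le1$. Put $h=a_1-a_2$, and define $I$ and $K$ by the trajectories of $a_1$.

\step{Step 1. The deflection formula and its error.}
Fix $\gamma\in\Lambda_j$ and put $R=2^j$, so that $\jb{x_1(t)}$ is comparable to $R+|t|$. The difference $\psi=x_1-x_2$ satisfies
\begin{equation}\label{eq:psi}
\dot\psi(t)=Kh(\gamma,t)+\int_{-\infty}^te(s)\,ds,\qquad e=b(\theta_1)a_2(x_1)-b(\theta_2)a_2(x_2).
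\end{equation}
By Lemma~\ref{lem:char}(d) and the mean value theorem,
\[
|e|\le C\eps\big((R+|t|)^{-2-\alpha}|\psi|+(R+|t|)^{-1-\alpha}|\dot\psi|\big).
\]
Set
\[
\varpi(t)=(1+t_+/R)^{-2},\qquad U=\int\varpi|\dot\psi|\,dt<\infty,\qquad Y=\int(R+t_-)|e|\,dt .
\]
Since $\int_t^\infty\varpi\le R+t_-$, equation \eqref{eq:psi} gives $U\le\int\varpi|Kh|\,dt+Y$. Since $\alpha>1$,
\[
\int_s^\infty\frac{R+t_-}{(R+|t|)^{2+\alpha}}\,dt+\frac{R+s_-}{(R+|s|)^{1+\alpha}}\le CR^{-\alpha}\varpi(s).
\]
Together with $|\psi(t)|\le\int_{-\infty}^t|\dot\psi|$, this gives $Y\le C\eps R^{-\alpha}U$. Hence $U\le2\int\varpi|Kh|\,dt$. Now let $t\to+\infty$ in \eqref{eq:psi}. Using $\int|e|\le Y/R$ and Lemma~\ref{lem:char}(d), we obtain
\begin{equation}\label{eq:deflection}
|Ih(\gamma)|\le\min(\delta,CR^{-\alpha})+C\eps R^{-1-\alpha}\int\varpi|Kh|\,dt .
\end{equation}

\step{Step 2. Summation over the shells.}
Fix $j_0$, and let $w_j$ and $\cN$ be as in Proposition~\ref{prop:linear}. For $j\le l\le j_0$,
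\[
\int\varpi|Kh_l|\,dt\le\int_{|t|\le2^{l+3}}|Kh_l|\,dt+R\,|Ih_l| .
\]
By Lemma~\ref{lem:beam}, the $\|\cdot\|_j$ norm of this is at most $C2^l2^{(l-j)/2}4^{-l}\cN$. The sum over these $l$ is at most $C\cN/R$, and the shells with $l<j$ contribute nothing.

The remainder $h'=\sum_{l>j_0}h_l$ is supported in $\{|x|\ge2^{j_0}\}$. For it we use the pointwise bound
\[
\int\varpi|Kh'|\,dt\le C\int(R+t_-)|h'(x_1)|\,dt\le C\int_{|x_1(t)|\ge2^{j_0}}(R+|t|)^{-\alpha}dt\le C2^{(1-\alpha)j_0}.
\]
The minimum in \eqref{eq:deflection} is at most $C\delta^{1-1/\alpha}/R$. As $w_j=\min(R^2,2^{j_0}R)$, we conclude that
\[
w_j\|Ih\|_j\le C2^{j_0}\delta^{1-1/\alpha}+C\eps\cN+C2^{(1-\alpha)j_0}.
\]
Apply Proposition~\ref{prop:linear} and absorb the term $C\eps\cN$. For all $j$ and $j_0$, we get
\[
N_j\le\cN\le C\big(2^{j_0}\delta^{1-1/\alpha}+2^{(1-\alpha)j_0}\big).
\]

\step{Step 3. Conclusion.}
If $\delta=0$, let $j_0\to\infty$ to obtain $h=0$. Otherwise choose $j_0$ with $2^{\alpha j_0}$ comparable to $\delta^{-(1-1/\alpha)}$. Then $N_j\le C\delta^{(d+3)\mu}$. The functions $u_j=2^jh_j(2^j\cdot)$ are uniformly Lipschitz. Mollifying at a scale $s\le1$ gives
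\[
\|u_j\|_{L^\infty}\le Cs+Cs^{-(d+1)/2}N_j .
\]
The choice $s=\delta^{2\mu}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $C_0$ large, the fields \eqref{eq:reduction} satisfy $[a_1],[a_2]\le\eps$. Along their trajectories $n_i-\sqrt{2E}$ is integrable, so the change between time and arc length preserves the asymptotic lines. Given a trajectory of $a_1$, take the trajectory of $a_2$ with the same oriented incoming line, and shift its parameter so that $x_1-x_2\to0$ at $-\infty$. Theorem~\ref{thm:general} then applies with $\delta=\sup|\Theta_1-\Theta_2|$.

Taking the geometric mean with the a priori decay gives $|a_1-a_2|\le C\delta^\mu\jb x^{-1-\alpha/2}$. Integrating $A_1-A_2=\nabla\log(n_1/n_2)$ from infinity, we find $|\log(n_1/n_2)|\le C\delta^\mu$. The theorem follows from
\[
V_i=E-\tfrac12n_i^2,\qquad\nabla V_i=-n_i^2A_i,\qquad B_i=n_i\Omega_i,\qquad E\le n_i^2\le3E.\qedhere
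\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transparent} (no transparent potentials)}\label{sec:transparent}

\begin{proof}
Here $t$ is again time, and constants may depend on $V$ and $v$. Rescale time so that $|v|=1$. For $p\in v^\perp$, write the incoming solution as $x_p(t)=p+tv+y_p(t)$.

\step{Step 1. Dependence on $p$.}
Fix $T$ so large that $\int_T^\infty\sup_{|x|\ge t/2}|\nabla V|\,dt<1/4$ and that
\[
y\mapsto-\int_{-\infty}^t(t-s)\nabla V(p+sv+y(s))\,ds
\]
is a contraction of the unit ball of $C_b((-\infty,-T])$, uniformly in $p$. Its fixed point is $y_p$. Using Gronwall's inequality on $[-T,T]$, we see that $(y_p,\dot y_p)$ is Lipschitz in $p$ and tends to zero as $|p|\to\infty$, both uniformly for $t\le T$. Hence
\[
O=\{p:\ v\cdot x_p(T)>T/2,\ v\cdot\dot x_p(T)>3/4\}
\]
is open. It contains all large $p$, and all $p$ with $y_p\equiv0$.

For $p\in O$, a continuity argument gives $v\cdot\dot x_p>1/2$ and $v\cdot x_p>t/2$ for $t\ge T$. So $x_p$ scatters. For $p,q\in O$, we have $|\nabla^2V|\le C\jb t^{-2-\alpha}$ on the segment from $x_p(t)$ to $x_q(t)$. Gronwall's inequality then gives $|x_p-x_q|\le C|p-q|\jb t$.

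\step{Step 2. The action is locally constant.}
For $p\in O\setminus F$ put $W(p)=\int_\R V(x_p)\,dt$. By dominated convergence, $W(p)\to0$ as $|p|\to\infty$. For $p,q\in O\setminus F$, conservation of energy gives
\begin{align*}
\frac d{dt}\big[(\dot x_q+\dot x_p)\cdot(x_q-x_p)\big]
&=-2\big(V(x_q)-V(x_p)\big)-\big(\nabla V(x_q)+\nabla V(x_p)\big)\cdot(x_q-x_p)\\
&=-4\big(V(x_q)-V(x_p)\big)+O\big(|p-q|^2\jb t^{-\alpha}\big).
\end{align*}
By hypothesis, the expression in square brackets tends to $2v\cdot(q-p)=0$ as $t\to\pm\infty$. Thus $|W(q)-W(p)|\le C|p-q|^2$. It follows that $W$ is locally constant on $O\setminus F$, and vanishes for large $p$.

\step{Step 3. Conclusion.}
Conservation of energy also gives $2v\cdot\dot y_p+|\dot y_p|^2=-2V(x_p)$. For $p\in O\setminus F$ we have $y_p(\pm\infty)=0$, and so
\[
\int_\R|\dot y_p|^2\,dt=-2W(p).
\]
Therefore $\{p\notin F:y_p\equiv0\}=\{p\in O\setminus F:W(p)=0\}$. The first description shows that this set is closed in $v^\perp\setminus F$. The second shows that it is open and contains all large $p$. Every component of $v^\perp\setminus F$ is unbounded, so $y_p\equiv0$ for all $p\notin F$. The energy identity now gives $V(p+tv)=0$.
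\end{proof}

\begin{rmk}\label{rmk:plane}
The condition $d\ge3$ enters only through Lemma~\ref{lem:euclid}, which is false in the plane. Indeed, for integers $k\ge2$ the function $(x_1+ix_2)^{-k}$ integrates to zero over every line that misses the origin. Theorem~\ref{thm:transparent} still gives a partial result for $d=2$ and $B=0$. If $V_1$ is supported in a ball and a short-range $V_2$ has the same $S_E$, then $V_2$ is supported in that ball. By \cite[Theorem 1.1]{J3}, $V_1=V_2$ once $E$ is large in terms of $\alpha$, $\beta$ and the ball.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:general} uses no Hamiltonian structure. With $A=\nabla\log n$ and $\Omega=0$, it recovers a refractive index $n$ that tends to $1$ at infinity from the bending of light, provided $[a]\le\eps$. It also covers the relativistic Newton equation considered in \cite{J3}. There $n=c^{-1}\sqrt{(E-V)^2-c^4}$, $A=\nabla\log n$ and $\Omega=B/(cn)$, where $c$ is the speed of light. Again $[a]\to0$ as $E\to\infty$, so one large energy determines $(V,B)$ for $d\ge3$.
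\end{rmk}

\end{document}
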